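\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Ga}{\Gamma}
\newcommand{\OG}{\mathcal{OG}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Cos}{\mathrm{Cos}}

\title[Quasiprimitive oriented graphs of valency four]
{Quasiprimitive oriented graphs of valency four: a counting approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Al-bar, Al-kenani, Muthana,
Praeger and Spiga on vertex-quasiprimitive, edge-transitive groups of finite
connected oriented graphs of valency $4$. Counting the conjugates of one element
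shows that every vertex-transitive normal subgroup has index at most $2$, and the
theorem follows in a few lines. The proof needs neither the structure theorem
for quasiprimitive groups nor any analysis of $s$-arcs or of generators for a
vertex stabiliser.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the description of the quasiprimitive basic oriented graphs of valency
four obtained by Al-bar, Al-kenani, Muthana, Praeger and Spiga
\cite[Theorem 1.3]{AAMPS}. Their argument first sorts the groups into
O'Nan--Scott types and then bounds the number of simple factors of the socle type
by type. Here a single count bounds the \emph{index} of the socle, and this
controls its uniqueness and its number of factors at the same time.

\subsection*{Oriented graphs.}
All groups and graphs are finite, and graphs are simple. Following \cite{AAMPS},
we write $(\Ga,G)\in\OG(4)$ if $\Ga$ is a connected graph of valency $4$ and
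$G\leq\Aut(\Ga)$ is transitive on vertices and on edges, but not on arcs. We fix
one of the two $G$-orbits on arcs, and write $x\to y$ when $(x,y)$ belongs to it.
This gives each edge exactly one direction. Every vertex $x$ has two
\emph{in-neighbours} and two \emph{out-neighbours}, and some element of the
stabiliser $G_x$ interchanges the two out-neighbours. The vertex set is always
denoted by $X$; note that $|X|\geq5$.

\subsection*{Normal quotients.}
The orbits on $X$ of a normal subgroup $N$ of $G$ are the vertices of a
\emph{normal quotient} $\Ga_N$. The programme of \cite{AAMPS} uses these
quotients to reduce the study of $\OG(4)$ to three types of basic pairs. A pair is
\emph{basic of quasiprimitive type} if $\Ga_N$ is a single vertex whenever
$N\neq1$. In other words $G$ is \emph{quasiprimitive}: each of its nontrivial
normal subgroups is transitive on $X$.

\begin{theorem}\label{thm:main}
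Let $(\Ga,G)\in\OG(4)$ be basic of quasiprimitive type. Then $G$ has exactly one
minimal normal subgroup $N$. We have $|G:N|\leq2$ and $N\cong T^k$, where $T$ is
a nonabelian simple group and $k\leq2$, and the pair falls into one of three cases:
\begin{enumerate}
\item[(a)] $k=1$;
\item[(b)] $k=2$, $G=N\cdot2$, $N$ is regular, and $(\Ga,G)$ arises from
Construction~$\ref{con:cay}$;
\item[(c)] $k=2$, $G=N\cdot2$, and $N$ is not regular.
\end{enumerate}
All three cases occur with $T=\PSL_2(p)$, for every prime $p\geq5$.
\end{theorem}

\begin{remark}
(i) Theorem~\ref{thm:main} contains \cite[Theorem 1.3]{AAMPS}. The bound on
$|G:N|$ is stated there only in case (b). Our last sentence is a precise form of
the assertion there that cases (a) and (c) have many examples.

(ii) The idea is the following. Choose $g\in N$ with $x\to x^g$. The conjugates of
$g$ under $G_x$ are pairwise distinct, they lie in $N$, and they all send $x$ to
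an out-neighbour. Only $2|N_x|$ elements of $N$ do this, so $|G_x|\leq2|N_x|$.

(iii) We assume two textbook facts. A transitive abelian group is regular. A
minimal normal subgroup is a direct power of a simple group, and in the nonabelian
case its simple factors are permuted transitively by conjugation.
Section~\ref{sec:coset} is needed only for the examples.
\end{remark}

\section{Brief comments on earlier work}

\subsection{Arguments using $s$-arcs}
The proof in \cite[Section 6]{AAMPS} uses Praeger's structure theorem \cite{qp} to
obtain the uniqueness of $N$ and to reduce to three quasiprimitive types. For the
product type it shows that $G$ is regular on directed $s$-arcs for some $s$,
builds a generating sequence of involutions for $G_x$, and projects this sequence
from $\Aut(T)\wr\mathrm{Sym}(k)$ to a $2$-subgroup of $\mathrm{Sym}(k)$, where a
maximal subgroup argument gives $k=2$. Poznanovi\'c and Praeger \cite{PP} develop
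the same method for biquasiprimitive groups.

The index bound itself (Proposition~\ref{prop:index}) can be extracted from known
results, and we do not claim it as new. It follows from the description of $G_x$
by Maru\v{s}i\v{c} and Nedela \cite{MN}. It also follows by combining regularity on
$s$-arcs with a result of Giudici and Xia \cite[Corollary 2.11]{GX}: in an
$s$-arc-transitive group of a digraph, with $s\geq 2$, a vertex-transitive normal
subgroup is $(s-1)$-arc-transitive. They prove this from a factorisation criterion
for $s$-arc-transitivity by an induction along the arc; the case of a regular normal
subgroup goes back to Praeger \cite[Theorem 3.1]{P89}. What we contribute is the
count that replaces these arguments, and the observation that the index bound makes
the structure theorem unnecessary.

\subsection{Borrowed ideas}
An element $g$ with $x\to x^g$ is called a \emph{shunt}. The choice of a shunt
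inside the normal subgroup appears in \cite[Lemma 2.10]{GX}.
Lemma~\ref{lem:trans} is the standard fact that these oriented graphs are strongly
connected. Lemma~\ref{lem:cent} is a variant of an argument of Tutte \cite{Tutte} and
Sims \cite{Sims}, and is close in form to the work of Lek\v{s}e
\cite[Section 3]{Lekse} on stabilisers of consistent walks. Our treatment of
regular normal subgroups streamlines \cite[Lemmas 4.2, 4.3 and 6.1]{AAMPS}, and our
examples are instances of constructions in \cite[Sections 4 and 5]{AAMPS}.
Everything we need from these sources is proved below.

\section{$G$-oriented graphs and their transitive normal subgroups}

Throughout this section $(\Ga,G)\in\OG(4)$ and $x\in X$.

\begin{lemma}\label{lem:trans}
If an orbit $Y$ of a subgroup $L\leq G$ contains a vertex together with both of
its out-neighbours, then $Y=X$.
\end{lemma}

\begin{proof}
Applying $L$, we see that $Y$ contains the out-neighbours of all of its vertices.
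So the $2|Y|$ edges with tail in $Y$ are precisely the $2|Y|$ edges with head in
$Y$. No edge joins $Y$ to its complement, and $\Ga$ is connected.
\end{proof}

\begin{lemma}\label{lem:cent}
If $g\in G$ and $x\to x^g$, then the identity is the only element of $G_x$ that
commutes with $g$.
\end{lemma}

\begin{proof}
Put $x_i=x^{g^i}$, so that $x_i\to x_{i+1}$, and let $K$ be the subgroup of $G$
fixing every $x_i$. Then $g$ normalises $K$, and $K$ contains each element of
$G_x$ commuting with $g$. We show that $K=1$.

Let $K_i$ be the subgroup fixing $x_0,\dots,x_i$. These subgroups decrease to $K$,
and $K_0\neq K_1$, so there is a last $i$ with $K_i\neq K$. Then $K_i$ fixes $x_i$
and moves $x_{i+1}$, so it interchanges the two out-neighbours of $x_i$. Hence
$K=K_{i+1}$ has index $2$ in $K_i$, and so $L=\langle K_i,g\rangle$ normalises $K$.
The $L$-orbit of $x_i$ contains both out-neighbours of $x_i$, so $L$ is transitive
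by Lemma~\ref{lem:trans}. Since $K$ fixes $x$ and is normalised by a transitive
group, it fixes every vertex.
\end{proof}

\begin{proposition}\label{prop:index}
Every vertex-transitive normal subgroup $N$ of $G$ has index at most $2$.
\end{proposition}

\begin{proof}
The set $D=\{g\in N\mid x\to x^g\}$ consists of two cosets of $N_x$, one for each
out-neighbour of $x$. The group $G_x$ acts on $D$ by conjugation, and by
Lemma~\ref{lem:cent} each orbit has length $|G_x|$. Thus
$|G_x|\leq|D|=2|N_x|$, and $|G:N|=|G_x:N_x|\leq2$.
\end{proof}

\section{Cayley graphs in $\OG(4)$}

For a subset $S$ of a group $N$, let $\Cay(N,S)$ be the graph on $N$ with the
directed edges $n\to sn$, for $n\in N$ and $s\in S$. Its underlying graph is the
usual Cayley graph with connection set $S\cup S^{-1}$. We let $N$ act by right
multiplication, and automorphisms of $N$ act naturally.

\begin{lemma}\label{lem:cay}
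Let $(\Ga,G)\in\OG(4)$ and let $N$ be a regular normal subgroup of $G$. Then
$G=N\rtimes\langle h\rangle$ for an involution $h$, and $\Ga=\Cay(N,\{g,g^h\})$
for some $g\in N$ with $N=\langle g,g^h\rangle$ and $g^h\notin\{g,g^{-1}\}$.
\end{lemma}

\begin{proof}
For $x\in X$ we have $1<|G_x|=|G:N|\leq2$ by Proposition~\ref{prop:index}, so
$G_x=\langle h\rangle$ for an involution $h$. Identify the vertex $x^n$ with
$n\in N$; then $N$ acts by right multiplication and $h$ by conjugation. The two
out-neighbours of $1$ are interchanged by $h$, so they are $g$ and $g^h\neq g$ for
some $g$, and the out-neighbours of $n$ are $gn$ and $g^hn$. In particular $g^{-1}$
is an in-neighbour of $1$, so $g^{-1}\neq g^h$. Finally $\langle g,g^h\rangle$ is
transitive by Lemma~\ref{lem:trans}, and therefore equals $N$.
\end{proof}

The pairs in case (b) of the theorem are those of \cite[Construction 4.7]{AAMPS}.

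\begin{construction}\label{con:cay}
Take generators $a,b$ of a nonabelian simple group $T$ which are not interchanged
by any element of $\Aut(T)$. Put $N=T\times T$, let $\tau$ be the automorphism of
$N$ that swaps the coordinates, and set
\[
\Ga=\Cay\bigl(N,\{(a,b),(b,a)\}\bigr),\qquad G=N\rtimes\langle\tau\rangle.
\]
\end{construction}

\section{Coset graphs in $\OG(4)$}\label{sec:coset}

For $H\leq G$ and $g\in G$, the coset graph $\Cos(G,H,g)$ has the right cosets of
$H$ as vertices, with $Hu\to Hv$ when $vu^{-1}\in HgH$, and $G$ acts on it by right
multiplication. It is standard (see for example \cite[Lemma 2.4]{GX}) that
$(\Cos(G,H,g),G)\in\OG(4)$ provided that
\begin{equation}\label{eq:coset}
H\text{ is core-free},\quad \langle H,g\rangle=G,\quad
|H:H\cap H^g|=2,\quad g^{-1}\notin HgH.
\end{equation}

\begin{construction}\label{con:ex}
Let $T=\PSL_2(p)$ with $p\geq5$ prime. Let $a$ and $t$ be the usual generators of
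$T$, namely the images of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and put $b=at$. The
orders of $t,b,a$ are $2,3,p$ respectively. With $\tau$ as in
Construction~\ref{con:cay}, let $\Ga=\Cos(G,H,g)$ for one of the following choices:
\begin{enumerate}
\item[(a)] $G=N=T$, $H=\langle t\rangle$, $g=a$;
\item[(b)] $N=T\times T$, $G=N\rtimes\langle\tau\rangle$, $H=\langle\tau\rangle$,
$g=(a,b)$;
\item[(c)] $N,G,g$ as in (b), and $H=\langle\tau,(t,t)\rangle\cong Z_2^2$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:ex}
In Construction~$\ref{con:ex}$, the pair $(\Ga,G)$ lies in $\OG(4)$ and is basic
of quasiprimitive type, with minimal normal subgroup $N$. Moreover $N$ is regular
in {\rm(b)} and is not regular in {\rm(c)}.
\end{lemma}

\begin{proof}
In each case $N$ is the only minimal normal subgroup of $G$, $N\not\leq H$ and
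$G=NH$. So $H$ is core-free and $G$ is quasiprimitive on its cosets. Also $N\cap H$
is trivial in (b) and nontrivial in (c). It remains to check the last three
conditions of \eqref{eq:coset}.

In (a) we have $\langle H,g\rangle=G$ by the choice of $a$ and $t$. In (b) and (c),
the group $\langle g,g^\tau\rangle$ projects onto both factors of $N$ and contains
$g^3=(a^3,1)\neq1$. As $T$ is simple, it contains $T\times1$ and so equals $N$.
Again $\langle H,g\rangle=G$.

Since $H$ is not normal in $G$, it follows that $H^g\neq H$. This gives
$|H:H\cap H^g|=2$ in (a) and (b), and also in (c), because there
$\tau^g=(t,t)\tau\in H\cap H^g$.

Finally, $g^{-1}\in HgH$ would imply that
$a^{-1}\in\langle t\rangle a\langle t\rangle=\{a,at,ta,a^t\}$; in (b) and (c) we
see this by comparing first coordinates and using $b=at$. But $a^{-1}\neq a$, the
elements $at$ and $ta$ have order $3$, and $a^t=a^{-1}$ would make
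$\langle a\rangle$ normal in $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $N\cong T^k$ be a minimal normal subgroup of $G$, with $T$ simple. It is
transitive, so $|G:N|\leq2$ by Proposition~\ref{prop:index}. Any other minimal
normal subgroup would embed in $G/N$, and would be too small to be transitive on
$X$. Hence $N$ is unique.

Suppose that $N$ is abelian. Then $N$ is regular; take $g,h$ as in
Lemma~\ref{lem:cay}. The element $gg^h\neq1$ commutes with $N$ and with $h$, so it
is central in $G$, and it generates $N$ by minimality. Thus $h$ centralises $N$,
contrary to $g^h\neq g$.

So $T$ is nonabelian, and $G/N$ permutes the $k$ simple factors of $N$
transitively. Therefore
\[
k\leq|G:N|\leq2.
\]
If $k=1$ we have (a), and if $k=2$ and $N$ is not regular we have (c).

Suppose that $k=2$ and $N$ is regular, and again take $g,h$ as in
Lemma~\ref{lem:cay}. The involution $h$ interchanges the two factors. Calling one
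of them $T$, we identify $T\times T$ with $N$ by $(u,v)\mapsto uv^h$, and then $h$
acts as $\tau$. Write $g=(a,b)$, so that $g^h=(b,a)$. These two elements generate
$N$. Hence $T=\langle a,b\rangle$, and no $\nu\in\Aut(T)$ interchanges $a$ and
$b$, since otherwise both elements would lie in the proper subgroup
$\{(u,u^\nu)\mid u\in T\}$. Thus $(\Ga,G)$ arises from
Construction~\ref{con:cay}, and (b) holds.

The last sentence of the theorem follows from Lemma~\ref{lem:ex}. \qed

\end{document}
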